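# A short proof of the Heng–Paris embedding theorem for hyperplane complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heng and Paris proved that unfolding a Coxeter group over a fusion ring embeds its hyperplane complement in that of the unfolded group. They also computed the induced map of Artin groups. We give a short proof based on one observation: each edge of the Cayley graph of the small group is the diagonal of a cube in the Cayley graph of the large group. This cube determines both the hyperplanes and the map of fundamental groups. The proof needs a weaker hypothesis than the original, and it yields both conjectures of Heng and Paris.

## 1. The theorem

### Reflection groups

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$. A *Cartan matrix* for it is a real symmetric matrix $(a_{st})$ with $a_{st}=-2\cos(\pi/m_{st})$ if $m_{st}<\infty$, and $a_{st}\le -2$ otherwise. It defines an action of $W$ on $\Theta=\mathbb R^S$ by
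$$(sx)_t=x_t-a_{st}x_s .$$

Put $C=\mathbb R_{\ge0}^S$ and $T=\bigcup_{w\in W} wC$, and let $C^\circ,T^\circ$ be their interiors in $\Theta$. Put $H_s=\{x: x_s=0\}$. The hyperplanes $wH_s$ are called *mirrors*, and $\mathcal A$ is the set of all mirrors. The complexified complement is
$$\Omega=(T^\circ\times T^\circ)\setminus\bigcup_{H\in\mathcal A}H\times H .$$
We write a pair $(x,y)$ as $x+iy$.

Fix $o\in C^\circ$. Let $\zeta:[0,1]\to\mathbb C$ traverse the broken line $0\to1\to1+i$. The path
$$\gamma_s(u)=(1+i)\,o+\zeta(u)\,(so-o)$$
runs in $\Omega$ from $(o,o)$ through $(so,o)$ to $(so,so)$. Let $\sigma_s$ be its class in $\pi_1(\Omega/W)$. By van der Lek [vdL], this fundamental group is the Artin group of $(W,S)$, with standard generators $\sigma_s$. These are the loops used in [HP].

### Unfolding

Let $R$ be a fusion ring, not necessarily commutative. It has a finite $\mathbb Z$-basis $\mathfrak B\ni1$ with nonnegative structure constants, and an anti-involution $*$ that permutes $\mathfrak B$. If $\tau(r)$ denotes the coefficient of $1$ in $r$, then $\tau(bc^*)=\delta_{bc}$ for $b,c\in\mathfrak B$. The Frobenius–Perron dimension is a ring homomorphism $d:R\to\mathbb R$ with $d(b)=d(b^*)>0$ for $b\in\mathfrak B$ [EGNO, Propositions 3.3.6 and 3.3.9].

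**Hypothesis.** We are given a matrix $(r_{st})_{s,t\in S}$ over $R$ such that:

- $r_{ss}=2$ and $r_{ts}=r_{st}^*$;
- for $s\ne t$, the element $-r_{st}$ has nonnegative coefficients;
- $a_{st}=d(r_{st})$ is a Cartan matrix for $(W,S)$.

Define integers $\check a_{(b,s),(c,t)}$ by
$$c\,r_{st}=\sum_{b\in\mathfrak B}\check a_{(b,s),(c,t)}\,b .\tag{1}$$
The matrix $\check a$ is symmetric, since $\tau(c\,r_{st}b^*)=\tau(b\,r_{ts}c^*)$. Its diagonal entries are $2$, and its other entries are at most $0$. It is therefore a Cartan matrix for a Coxeter system $(\check W,\mathfrak B\times S)$, in which the entries $0$, $-1$, $\le-2$ give the labels $2$, $3$, $\infty$.

We put a check on the objects attached to this system, and write $s_b$ for the generator $(b,s)$. We regard $\Theta$ as a subspace of $\check\Theta=\mathbb R^{\mathfrak B\times S}$ by setting
$$x_{b,s}=d(b)\,x_s .\tag{2}$$
Since $d(b)>0$, we have
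$$C\subseteq\check C,\qquad C^\circ\subseteq\check C^\circ,\qquad \check H_{b,s}\cap\Theta=H_s .$$
We use the same base point $o$ for both systems.

**Theorem (Heng–Paris).**

**(a)** *The assignment $s\mapsto\prod_{b\in\mathfrak B}s_b$ extends to an injective homomorphism $\varphi:W\to\check W$. The inclusion $\Theta\subseteq\check\Theta$ is $\varphi$-equivariant.*

**(b)** $T^\circ\subseteq\check T^\circ$.

**(c)** *We have*
$$\mathcal A=\{\check H\cap\Theta:\ \check H\in\check{\mathcal A},\ \check H\cap T^\circ\neq\emptyset\},$$
*and there are $\varphi$-equivariant inclusions*
$$T^\circ\setminus\bigcup_{H\in\mathcal A}H\ \subseteq\ \check T^\circ\setminus\bigcup_{\check H\in\check{\mathcal A}}\check H,\qquad\qquad \Omega\subseteq\check\Omega .$$

**(d)** *The induced homomorphism $\pi_1(\Omega/W)\to\pi_1(\check\Omega/\check W)$ sends $\sigma_s$ to $\prod_{b\in\mathfrak B}\sigma_{s_b}$. In particular, it lifts $\varphi$.*

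This contains Theorems 1.1 and 1.2 of [HP], and their versions 4.17 and 4.20, written in coordinates. To compare the notation, put $M=\bigoplus_sR\alpha_s$. In [HP], $\check\Theta$ is $\operatorname{Hom}_{\mathbb Z}(M,\mathbb R)$, with coordinates $x_{b,s}=x(b\alpha_s)$. The subspace $\Theta$ is $\operatorname{Hom}_R(M,\mathbb R)$, where $R$ acts on $\mathbb R$ through $d$. Their inclusion is then (2), and their unfolded Cartan matrix is (1). (Their Definition 3.29 describes the unfolded graph by left multiplication, which differs from (1) only by the relabelling $b\mapsto b^*$.)

## 2. Previous work and what is new

Folding homomorphisms of Coxeter groups were studied by Lusztig [L], Mühlherr [M] and Dyer [D]. Positive weights as in (2) are a familiar tool in this subject; Wegener [We, §5] gives a recent use of them.

Crisp [Cr] realised the corresponding homomorphisms of Artin groups by maps of Salvetti complexes; see also Godelle [G] and Castella [Ca]. These results concern combinatorial models, and they assume that the folding is admissible. Admissibility of the present folding was known when $R$ is the Grothendieck ring of a fusion category, by work of Elias and Heng [EH].

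The only earlier proof of the Theorem that I know is the one in [HP]. The following table compares it with the proof below. Here $q=|\mathfrak B|$.

| Part | Proof in [HP] | Proof here |
|---|---|---|
| (a) | Assumes that $(r_{st})$ defines an action of $W$ on $M$, then compares representations over $R$, $\mathbb Z$ and $\mathbb R$ | Restricts to $\Theta$; no action on $M$ is assumed |
| (b) | Describes $T^\circ$ as a convex hull, using local finiteness of $\mathcal A$ | Writes $x=(x-\varepsilon o)+\varepsilon o$ |
| (c) | Proves a pointwise lemma using stabilisers, then obtains a contradiction with local finiteness | A mirror meeting $T^\circ$ crosses the diagonal of a cube |
| (d) | Reorders $2q$ path segments by iterated square homotopies, then applies two convex homotopies | The diagonal of that cube is homotopic to an edge path |

In particular, the new proof does not use local finiteness of the arrangement, and it involves only one homotopy.

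The cube itself is classical. It is the Coxeter cell of $(\mathbb Z/2)^q$, which gives a torus in the Salvetti complex, and sending an edge across a larger cell is the idea behind Crisp's maps. What is new is to use one explicit linear cube to prove both (c) and (d).

Removing the assumption in (a) also proves Conjecture 3.22 of [HP]. Their Conjecture 5.7 follows in a few more lines. Both are deduced in Section 4.

## 3. The proof

We use two classical facts of Tits and Vinberg [V], valid for every Cartan matrix. Both are also used in [HP].

- **(F1)** $T$ is a convex cone. Hence $T^\circ$ is convex.
- **(F2)** $wC^\circ\cap C^\circ=\emptyset$ for $w\ne1$. Hence the action is faithful, and no mirror meets an open chamber $wC^\circ$.

We also need a standard consequence of (F2).

- **(F3)** $H_s$ is the only mirror that meets the segment $[o,so]$.

To see this, let $H=\{f=0\}$ be a mirror. It misses $C^\circ$, so the nonzero coefficients of $f$ have one sign, say positive. The form $f\circ s$ defines the mirror $sH$, so its nonzero coefficients also have one sign. The two forms differ only in the coefficient of $x_s$. If $H\neq H_s$, they therefore share a positive coefficient, and so $f(o)>0$ and $f(so)>0$.

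### Proof of (a)

Fix $s\in S$. For $x\in\check\Theta$, the displacement $s_bx-x$ depends only on the coordinate $x_{b,s}$. The reflections $s_c$ with $c\ne b$ preserve this coordinate, because $r_{ss}=2$ gives $\check a_{(c,s),(b,s)}=0$. So for $I\subseteq\mathfrak B$, the product $s_I=\prod_{b\in I}s_b$, in any order, satisfies
$$s_Ix=x+\sum_{b\in I}(s_bx-x).\tag{3}$$

Now let $x\in\Theta$. By (2), (3), and the image of (1) under $d$,
$$(s_{\mathfrak B}x)_{c,t}=d(c)x_t-\sum_b\check a_{(b,s),(c,t)}\,d(b)\,x_s=d(c)\,(x_t-a_{st}x_s).$$
Thus $s_{\mathfrak B}$ preserves $\Theta$ and acts on it as $s$.

Restriction to $\Theta$ therefore maps the subgroup $\langle s_{\mathfrak B}:s\in S\rangle$ of $\check W$ onto $W$. An element of the kernel fixes $o\in\check C^\circ$, so it is trivial by (F2). The inverse of this isomorphism is $\varphi$. ∎

From now on we identify $W$ with $\varphi(W)$.

### Proof of (b)

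Since $C\subseteq\check C$, part (a) gives $T\subseteq\check T$. Let $x\in T^\circ$, and choose $\varepsilon>0$ with $x-\varepsilon o\in T$. Then $(x-\varepsilon o)+\check C^\circ$ is an open neighbourhood of $x$ in $\check\Theta$. It lies in $\check T$ by (F1). ∎

### The cube

Fix $s\in S$, and define
$$P(u)=o+\sum_{b\in\mathfrak B}u_b\,(s_bo-o),\qquad u\in[0,1]^{\mathfrak B}.$$
By (3), this cube has vertices $s_Io$, edges $s_I[o,s_bo]$ for $b\notin I$, and main diagonal $[o,so]$. It lies in $\check T^\circ$ by (F1).

**Lemma.** *The only mirrors of $\check W$ that meet the cube are the $\check H_{b,s}$ with $b\in\mathfrak B$. Moreover, $P(u)\in\check H_{b,s}$ if and only if $u_b=\frac12$.*

*Proof.* A hyperplane that meets the cube meets one of its edges. Otherwise the connected union of the edges would lie in an open half-space, and so would its convex hull. By (F3), the only mirror meeting the edge $s_I[o,s_bo]$ is $s_I\check H_{b,s}=\check H_{b,s}$. Finally, $P(u)_{b,s}=(1-2u_b)\,o_{b,s}$. ∎

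### Proof of (c)

Suppose that a mirror $\check H=\{f=0\}$ meets none of the segments $w[o,so]$, for $w\in W$ and $s\in S$. Their union is connected, because $S$ generates $W$. So we may assume $f(wo)>0$ for all $w\in W$. By (F2), $f$ is then positive on each $wC^\circ\subseteq w\check C^\circ$, and hence $f\geq0$ on $T$. For $x\in T^\circ$ and $\varepsilon$ as in (b), we get $f(x)\ge\varepsilon f(o)>0$. Thus $\check H$ misses $T^\circ$.

Consequently, a mirror $\check H$ that meets $T^\circ$ meets some diagonal $w[o,so]$. The Lemma gives $\check H=w\check H_{b,s}$ for some $b$, so $\check H\cap\Theta=wH_s\in\mathcal A$.

Conversely, $wH_s=w\check H_{1,s}\cap\Theta$ contains the midpoint of $w[o,so]$, which lies in $T^\circ$ by (F1). This proves the formula for $\mathcal A$.

By this formula, points of $T^\circ$ that lie on a common mirror of $\check W$ lie on a common mirror of $W$. Together with (b), this gives both inclusions. They are equivariant by (a). ∎

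### Proof of (d)

Define
$$F(u)=(1+i)\,o+\sum_{b\in\mathfrak B}\zeta(u_b)\,(s_bo-o),\qquad u\in[0,1]^{\mathfrak B}.$$
The real and imaginary parts of $F(u)$ are points of the cube, so they lie in $\check T^\circ$. By the Lemma, they lie on a common mirror only if $\zeta(u_b)=\frac{1+i}2$ for some $b$. The path $\zeta$ avoids this point. Hence $F$ maps into $\check\Omega$.

On the main diagonal of $[0,1]^{\mathfrak B}$, the map $F$ is $\gamma_s$. Now take the edge that starts at the indicator vector of $I$ and runs in a direction $b\notin I$. By (3), on this edge $F$ equals
$$(1+i)\,s_Io+\zeta(u_b)\,(s_Is_bo-s_Io)=s_I\gamma_{s_b}(u_b).$$
This path projects to the loop representing $\sigma_{s_b}$ in $\check\Omega/\check W$.

The diagonal of $[0,1]^{\mathfrak B}$ is homotopic, with fixed endpoints, to an edge path that uses each direction once. Applying $F$ and projecting shows that $\sigma_s$ maps to $\prod_b\sigma_{s_b}$. The images of these two elements in $W$ and $\check W$ are $s$ and $\varphi(s)$, so the homomorphism lifts $\varphi$. ∎

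## 4. The two conjectures of Heng and Paris

The following statements were known for Grothendieck rings of fusion categories; see [EH] and [HP, Theorems 3.21 and 5.5]. We prove them for every fusion ring and every matrix satisfying the Hypothesis.

**Corollary 1** ([HP, Conjecture 3.22]). *The left $R$-linear involutions $\rho_s(\alpha_t)=\alpha_t-r_{st}\alpha_s$ define a faithful action of $W$ on $M$.*

*Proof.* By (1) and (3), the transpose of $\rho_s$ on $\check\Theta=\operatorname{Hom}_{\mathbb Z}(M,\mathbb R)$ is $s_{\mathfrak B}$. Since $M$ is a free abelian group, taking inverse transposes identifies $\langle\rho_s:s\in S\rangle$ with $\langle s_{\mathfrak B}:s\in S\rangle$. Now apply (a). ∎

The Coxeter number of an infinite irreducible Coxeter group is $\infty$ by convention. Its Coxeter elements have infinite order, by a theorem of Howlett [H]; see also [Sp, Theorem 1]. So the Coxeter number of any irreducible Coxeter group is the order of a Coxeter element.

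**Corollary 2** ([HP, Conjecture 5.7]). *The projection $\mathfrak B\times S\to S$ is a strong admissible partition. That is, no edge of the unfolded Coxeter graph lies within a fibre, and for $s\ne t$ every component $K$ of the full subgraph on $\mathfrak B\times\{s,t\}$ has Coxeter number $m_{st}$.*

*Proof.* The first assertion follows from (1) and $r_{ss}=2$. For the second, we may assume $S=\{s,t\}$. If $m_{st}=2$, then $r_{st}=0$, so $K$ is a single vertex and has Coxeter number $2$.

Otherwise, $c\,r_{st}$ and $c\,r_{ts}$ are nonzero for every $c\in\mathfrak B$, as one sees by applying $d$. No vertex is then isolated, so $K$ has vertices over both $s$ and $t$. By (2), a point of $\Theta$ is therefore determined by its coordinates indexed by $K$.

The group $\check W$ is the direct product of the groups $\check W_K$ of the components, each acting on its own coordinates. If $\varphi(w)$ has trivial component in $\check W_K$, then $wo$ and $o$ have the same $K$-coordinates. Hence $wo=o$, and $w=1$. So $W\to\check W_K$ is injective. It sends $st$ to a Coxeter element of $\check W_K$, which therefore has order $m_{st}$. ∎
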